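\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\e}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\diff}{\mathrm d}
\newcommand{\Ordo}{\mathrm O}
\newcommand{\eps}{\varepsilon}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Y}{\mathrm Y_0}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aop}{\mathbf A}
\newcommand{\Lop}{\mathbf L}
\newcommand{\Mop}{\mathbf M}
\newcommand{\Qop}{\mathbf Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\calJ}{\mathcal J}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
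\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Fourier uniqueness on the light cone]
{Fourier uniqueness on the light cone and the Klein-Gordon equation in
higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the Klein-Gordon equation in $d\ge2$ space dimensions
which are Fourier transforms of finite absolutely continuous measures on the
hyperboloid of mass $m$. Hedenmalm asked which small subsets of the light cone
determine such a solution. We show that the spheres $|x|=|t|$, $t\in\alpha\Z$,
do so if and only if $\alpha m<\pi$, or $\alpha m=\pi$ and $d\le3$. For
measures on one sheet of the hyperboloid, the condition is $\alpha m\le2\pi$
in every dimension $d\ge2$. In the remaining cases the defect is infinite. This
extends the lattice-cross theorem of Hedenmalm and Montes-Rodr\'\i{}guez to all
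dimensions. We also show that, in contrast with $d=1$, no closed countable
subset of the cone is a uniqueness set. The proofs rest on a stopping time
estimate for Gauss-type maps and on the theory of almost periodic functions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Heisenberg uniqueness pairs.}
We write $X=(t,x)$ for the points of space-time $\R^{1+d}$, and
$p=(\tau,\xi)$ for the dual variable. The Fourier transform of a finite complex
Borel measure $\mu$ is
\[
\widehat\mu(X):=\int\e^{\imag\langle p,X\rangle}\diff\mu(p),\qquad
\langle p,X\rangle=\tau t+\xi_1x_1+\cdots+\xi_dx_d.
\]
Given a smooth hypersurface $\Gamma$, we denote by $\AC(\Gamma)$ the space of
finite complex measures on $\Gamma$ that are absolutely continuous with respect
to surface measure. The following notions come from \cite{HM1} and \cite{H}.

\begin{defn}
For $\Lambda\subset\R^{1+d}$, the {\em defect} of $(\Gamma,\Lambda)$ is the
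dimension of
\[
\{\mu\in\AC(\Gamma):\ \widehat\mu|_\Lambda=0\}.
\]
If the defect is $0$, then $(\Gamma,\Lambda)$ is a {\em Heisenberg uniqueness
pair}, and $\Lambda$ is a {\em Fourier uniqueness set} for $\AC(\Gamma)$.
\end{defn}

\noindent{\bf The Klein-Gordon equation and the light cone.}
Fix a mass $m>0$. The function $u=\widehat\mu$ solves
\[
-\partial_t^2u+\Delta_xu=m^2u
\]
precisely when $\mu$ is carried by the hyperboloid
\[
\Gamma_m:=\{(\tau,\xi):\ \tau^2-|\xi|^2=m^2\}.
\]
Its upper sheet, where $\tau>0$, is denoted by $\Gamma_m^+$. We are interested
in uniqueness sets which lie on the light cone
\[
\Y:=\{(t,x):\ |x|=|t|\},
\]
and especially in the sets
\[
\Sigma_\alpha:=\{(t,x)\in\Y:\ t\in\alpha\Z\},\qquad\alpha>0.
\]
For $d\ge2$, $\Sigma_\alpha$ consists of the origin and a sequence of spheres
of codimension two. For $d=1$ it is a lattice-cross, and up to a Lorentz
transformation all the lattice-crosses of \cite{HM1} arise in this way. In that
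case the picture is complete.

\begin{thm}
\label{thm-known}
{\rm(\cite{HM1}, \cite{H}, \cite{CHM})} Let $d=1$. Then
$(\Gamma_m,\Sigma_\alpha)$ is a Heisenberg uniqueness pair if and only if
$\alpha m\le\pi$. The pair $(\Gamma_m^+,\Sigma_\alpha)$ is a Heisenberg
uniqueness pair if and only if $\alpha m<2\pi$, and it has defect $1$ for
$\alpha m=2\pi$. In all other cases the defect is infinite.
\end{thm}

The one-dimensional theory has since been extended to half lattice-crosses
\cite{HM2}, \cite{HM3}, to interpolation formulae \cite{HM4}, and to shifted
and perturbed crosses \cite{RR}, \cite{Wan}. It has also been linked in
\cite{BHMRV} with the Fourier interpolation of Radchenko and Viazovska
\cite{RV}. For quadrics in higher dimensions, Gr\"ochenig and Jaming \cite{GJ}
obtained uniqueness from two hyperplanes; see also \cite{HY}. Those sets have
codimension one and do not lie on the cone.

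The last section of \cite{H} asks for the counterpart of Theorem
\ref{thm-known} in dimension $d\ge2$. Here, we answer this in three parts.

First, we determine exactly when $\Sigma_\alpha$ is a uniqueness set for
$\AC(\Gamma_m)$. At the critical spacing, the answer depends on the dimension.

Second, we do the same for $\AC(\Gamma_m^+)$. The critical spacing doubles, and
the defect $1$ of Theorem \ref{thm-known} disappears.

Third, we show that the spheres cannot be replaced by any discrete subset of the
cone, however dense.
\medskip

\noindent{\bf Methods and their sources.}
As in \cite{HM1}, vanishing on an arithmetic progression is converted into an
equation for a Gauss-type map. We separate variables by spherical harmonics, as
Stoller \cite{St} does for Fourier interpolation from spheres. The integral
transform that appears is the classical horospherical transform of hyperbolic
space \cite{Hel}, and the equation is of the type studied by Mayer \cite{May}
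and by Lewis and Zagier \cite{LZ}.

For $d=1$, the transfer operator is a positive contraction on $L^1$, and ergodic
theory applies. For $d\ge2$, the unknown is in general a distribution, and the
regularity supplied by $\mu\in\AC(\Gamma_m)$ is exactly borderline for the
operator. The main new step is a stopping time estimate, Proposition
\ref{prop-main}, which works at this borderline.

\section{Heisenberg uniqueness for the hyperboloid}

\noindent{\bf Both sheets.}
From now on, $d\ge2$.

\begin{thm}
\label{thm-two}
Fix positive reals $\alpha,m$. Then $(\Gamma_m,\Sigma_\alpha)$ is a Heisenberg
uniqueness pair if and only if
\[
\alpha m<\pi,\qquad\text{or}\qquad\alpha m=\pi\ \text{ and }\ d\le3.
\]
In all other cases the defect is infinite.
\end{thm}

The number $\pi$ is suggested by the solution $\sin mt$, which comes from two
point masses. The theorem says that for $d\ge4$, and only then, the critical
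spacing admits absolutely continuous examples as well.
\medskip

\noindent{\bf One sheet.}
For solutions of positive energy, half as many spheres suffice.

\begin{thm}
\label{thm-one}
Fix positive reals $\alpha,m$. Then $(\Gamma_m^+,\Sigma_\alpha)$ is a Heisenberg
uniqueness pair if and only if $\alpha m\le2\pi$. For $\alpha m>2\pi$ the defect
is infinite.
\end{thm}

\begin{rem}
In dual terms, the two theorems tell us when the exponentials
$p\mapsto\e^{\imag\langle p,X\rangle}$, $X\in\Sigma_\alpha$, span a weak-star
dense subspace of $L^\infty(\Gamma_m)$ or $L^\infty(\Gamma_m^+)$. By Lorentz
invariance, they apply to the sections of $\Y$ by any family of equally spaced
parallel space-like hyperplanes, one of which passes through the origin.
\end{rem}

\noindent{\bf Countable subsets of the cone.}
The uniqueness sets of Theorem \ref{thm-known} are discrete. This feature is
special to one dimension.

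\begin{thm}
\label{thm-count}
Let $\Lambda\subset\Y$ be closed and countable, and let $m>0$. For every
$g\in L^1(\R^{1+d})$, there exists $\mu\in\AC(\Gamma_m^+)$ with
$\widehat\mu=\widehat g$ on $\Lambda$. Moreover, $(\Gamma_m^+,\Lambda)$ and
$(\Gamma_m,\Lambda)$ have infinite defect.
\end{thm}

In particular, no locally finite subset of the light cone is a uniqueness set.

\section{Compression to the generators of the light cone}
\label{sec-comp}

\noindent{\bf Notation.}
By scaling, we take $m=1$ and drop the subscript $m$. We put $P:=2\pi/\alpha$,
so that the critical values are $P=2$ for two sheets and $P=1$ for one sheet.
Fix an integer $\ell\ge0$, and let
\[
\delta:=\tfrac12(d-1),\qquad\kappa:=\ell+\delta,\qquad n:=2\kappa-1=2\ell+d-2.
\]
Thus $n$ is an integer, and $n\ge2\ell$.

For $|\tau|>1$, let $\varrho:=\sqrt{\tau^2-1}$. The roots of $k^2-2k\tau+1$ are
$\tau\pm\varrho$. We call $a=a(\tau)$ the root in $]-1,1[$. The other root is
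$1/a$, and
\begin{equation}
\varrho=\frac{1-a^2}{2|a|}.
\label{eq-rho}
\end{equation}
Let $B_\tau(k):=(2k\tau-k^2-1)^{\kappa-1}$ for $k$ between the roots, and
$B_\tau(k):=0$ elsewhere. To $F\in L^1(\{|\tau|>1\})$ we associate the function
\begin{equation}
\nu(k)=\nu_F(k):=\int F(\tau)\,\varrho^{\ell-n}B_\tau(k)\,\diff\tau,
\qquad k\in\R.
\label{eq-nu}
\end{equation}
This is an Abel transform. Indeed, if
\[
\Aop_\kappa g(s):=\int_s^{+\infty}(\tau-s)^{\kappa-1}g(\tau)\diff\tau,
\]
then
\begin{equation}
\nu_F(k)=(2k)^{\kappa-1}\Aop_\kappa[\varrho^{\ell-n}F](s),\qquad
s=\tfrac12(k+1/k),\quad k>0.
\label{eq-abel}
\end{equation}
The case $k<0$ is obtained by the reflection $(k,\tau)\mapsto(-k,-\tau)$. We
recall that $\Aop_{1/2}\Aop_\kappa=\Aop_\kappa\Aop_{1/2}$ is a positive multiple
of $\Aop_{\kappa+1/2}$.

\begin{lem}
\label{lem-nu}
The function $\nu=\nu_F$ is locally integrable, its distributional derivative
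$\nu^{(\ell)}$ is in $L^1(\R)$, and
\begin{equation}
\nu(1/k)=|k|^{1-n}\nu(k).
\label{eq-sym}
\end{equation}
If $\nu=0$, then $F=0$.
\end{lem}

\begin{proof}
We have $B_\tau(\tau+\varrho y)=\varrho^{n-1}(1-y^2)^{\kappa-1}$ for $|y|<1$.
Since $\kappa-\ell=\delta>0$, the distributional derivatives $B_\tau^{(i)}$,
$0\le i\le\ell$, are integrable functions, with norm $C\varrho^{n-i}$. Also,
$\int_{-R}^RB_\tau\,\diff k=\Ordo(|\tau|^{\kappa-1})$ as $|\tau|\to+\infty$, and
\begin{equation}
\ell-n+\kappa-1=-\delta.
\label{eq-exp}
\end{equation}
This gives the first two assertions. The symmetry \eqref{eq-sym} holds for each
$B_\tau$.

Suppose $\nu=0$, and put $g:=\varrho^{\ell-n}F$, so that $\Aop_\kappa g=0$. By
\eqref{eq-exp}, $\tau^{\kappa-1/2}g(\tau)$ is integrable at infinity. We may
therefore apply $\Aop_{1/2}$ if $\kappa$ is not an integer, and in either case
we get $\Aop_Ng=0$ for an integer $N$. Differentiation gives $g=0$ for $\tau>1$.
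The same argument applies for $\tau<-1$.
\end{proof}

\noindent{\bf Spherical harmonics.}
Let $\mu\in\AC(\Gamma)$, and let $H$ be a spherical harmonic of degree $\ell$ on
$\mathbb S^{d-1}$. The image of the measure $H(\xi/|\xi|)\diff\mu$ under
$(\tau,\xi)\mapsto\tau$ has the form $F_H(\tau)\diff\tau$, with $F_H\in L^1$. If
$F_H=0$ for all spherical harmonics of all degrees, then $\mu=0$. If
$\mu\in\AC(\Gamma^+)$, then $F_H$ and $\nu_{F_H}$ vanish on the negative axis.

\begin{lem}
\label{lem-cone}
With $\nu=\nu_{F_H}$ and a constant $c=c(d,\ell)\ne0$, we have
\[
\int_{\mathbb S^{d-1}}\widehat\mu(t,t\omega)H(\omega)\diff\omega
=c\int_\R\e^{\imag tk}\nu^{(\ell)}(k)\diff k,\qquad t\in\R.
\]
In particular, if $\widehat\mu=0$ on $\Sigma_\alpha$, then
\begin{equation}
\sum_{j\in\Z}\nu^{(\ell)}(x+jP)=0\qquad\text{for almost every }x\in\R.
\label{eq-per}
\end{equation}
\end{lem}

\begin{proof}
By the Funk-Hecke formula and Poisson's integral for the Bessel functions,
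\[
\int_{\mathbb S^{d-1}}\e^{\imag r\langle\eta,\omega\rangle}H(\omega)\diff\omega
=c'H(\eta)\,r^\ell\int_{-1}^1\e^{\imag ry}(1-y^2)^{\kappa-1}\diff y,\qquad
r\in\R,\ |\eta|=1,
\]
with $c'\ne0$. Take $r=t\varrho$ and $\eta=\xi/|\xi|$, and substitute
$k=\tau+\varrho y$. The left-hand side in the lemma becomes
\[
c'\int F_H(\tau)\varrho^{\ell-n}\,t^\ell\int\e^{\imag tk}B_\tau(k)\diff k\,
\diff\tau,
\]
and we integrate by parts $\ell$ times in $k$. Finally, \eqref{eq-per} holds
since all the Fourier coefficients of the periodization vanish.
\end{proof}

The uniqueness parts of Theorems \ref{thm-two} and \ref{thm-one} are thus
reduced to showing that \eqref{eq-per} forces $\nu=0$.

\section{Elements of Gauss-type dynamics}
\label{sec-dyn}

\noindent{\bf The functional equation.}
In Sections \ref{sec-dyn} and \ref{sec-uniq}, we are in one of the following two
situations.
\begin{itemize}
\item {\em Two sheets:} $P>2$, or $P=2$ and $d\le3$. We put $I:=\,]-1,1[$ and
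$\calJ:=\Z\setminus\{0\}$. We call $P=2$ the {\em parabolic case}.
\item {\em One sheet:} $P\ge1$, and $F=0$ for $\tau<0$. We put $I:=\,]0,1[$ and
$\calJ:=\{1,2,3,\ldots\}$.
\end{itemize}
For $j\in\calJ$, the map $\gamma_j(z):=1/(z+jP)$ sends $I$ into itself. A
{\em word} is a composition $\gamma$ of $|\gamma|\ge0$ such maps, and the
{\em children} of $\gamma$ are the words $\gamma_j\gamma:=\gamma_j\circ\gamma$.
For $\varphi\in C_c^\infty(I)$, we define $\varphi_\gamma\in C_c^\infty(\gamma I)$
by
\[
\varphi_\gamma(\gamma(x)):=|\gamma'(x)|^{\kappa-1}\varphi(x).
\]
For any test function $\varphi$ on $\R$, we put
\[
W(\varphi)=W_F(\varphi):=\int_\R\nu_F(k)\,\varphi^{(n)}(k)\diff k.
\]

\begin{lem}
\label{lem-eq}
If \eqref{eq-per} holds, then, with absolute convergence,
\begin{equation}
W(\varphi)=(-1)^{n+1}\sum_{j\in\calJ}W(\varphi_{\gamma_j}),\qquad
\varphi\in C_c^\infty(I).
\label{eq-W}
\end{equation}
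\end{lem}

\begin{proof}
Since $n\ge\ell$, we may integrate by parts $\ell$ times, and \eqref{eq-per}
gives
\[
W(\varphi)=-\sum_{j\in\calJ}W(\varphi(\cdot-jP)).
\]
The convergence is absolute because $\nu^{(\ell)}\in L^1$. For a test function
$\phi$ supported away from $0$, let $\phi^\sharp(y):=|y|^{n-1}\phi(1/y)$. Bol's
identity, which is easily checked by induction, reads
\[
(\phi^\sharp)^{(n)}(y)=(-1)^n|y|^{-n-1}\phi^{(n)}(1/y).
\]
Together with \eqref{eq-sym}, it shows that $W(\phi^\sharp)=(-1)^nW(\phi)$. For
$\phi=\varphi(\cdot-jP)$, we have $\phi^\sharp=\varphi_{\gamma_j}$.
\end{proof}

\noindent{\bf Distortion and packing.}
We attach to each word a position and a size,
\[
y_\gamma:=\gamma(\tfrac12),\qquad r_\gamma:=|\gamma'(\tfrac12)|.
\]
By the chain rule,
\begin{equation}
r_{\gamma_j\gamma}=y_{\gamma_j\gamma}^2\,r_\gamma<r_\gamma.
\label{eq-chain}
\end{equation}
Fix a compact interval $K\subset I$ with $\frac12$ in its interior. Constants
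may depend on $K,P,d,\ell$, but never on the word.

\begin{lem}
\label{lem-geo}
$(a)$ We have $\gamma'(z)=\gamma'(0)(1-b_\gamma z)^{-2}$ with
$b_\gamma\in[-1,1]$, and $|b_{\gamma_j\gamma}-b_\gamma|\le Cr_\gamma$.

\noindent$(b)$ For $x\in K$, we have $|\gamma'(x)|\asymp r_\gamma$ and
$\dist(\gamma(x),\partial I)\ge cr_\gamma$. If $\gamma\ne\id$, then $\gamma(x)$
has the sign of $y_\gamma$, $|\gamma(x)|\asymp|y_\gamma|$, and
$1-|\gamma(x)|\asymp1-|y_\gamma|$.

\noindent$(c)$ For $y\in\R$ and $R\ge r>0$, there are at most $CR/r$ words with
$r\le r_\gamma\le2r$ and $|y_\gamma-y|\le R$.
\end{lem}

\begin{proof}
Let $\Omega$ be the strip $\re z\in I$, and $\D$ the unit disk. The strips
$\Omega+jP$, $j\in\calJ$, are pairwise disjoint and lie outside $\D$. Hence the
sets $\gamma_j(\Omega)$ are pairwise disjoint subsets of $\Omega\cap\D$, and
$\re z$ has constant sign on each of them.

$(a)$ For two sheets, it follows that no word has a pole in $]-1,1[$. For one
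sheet the same is true, since $\gamma_j$ maps $\re z>-1$ into $\re z>0$. This
gives the formula for $\gamma'$, and $\gamma''/\gamma'=2b_\gamma/(1-b_\gamma z)$.
When we pass to a child, the value of $\gamma''/\gamma'$ at $\frac12$ changes by
$2r_\gamma/|y_\gamma+jP|\le2r_\gamma$ in modulus. The estimate for $b_\gamma$
follows.

$(b)$ By $(a)$, $|\gamma'|\asymp r_\gamma$ on each compact subset of $\Omega$.
Applied to an interval slightly larger than $K$, this also gives the bound on
the distance. The rest is Harnack's inequality for the positive harmonic
functions $|\re\gamma|$ and $1-|\re\gamma|$ on $\Omega$.

$(c)$ Take a closed disk $D\subset\Omega\setminus\bar\D$. The images of $D$ under
distinct words are disjoint, as we see by cancelling the common leftmost
letters. For the words in question, $\gamma(D)$ has area at least $cr^2$ and lies
within distance $Cr$ of $y_\gamma$. These sets therefore fit in a rectangle of
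area $CRr$.
\end{proof}

By $(c)$, only finitely many words have $r_\gamma>\eps$. A dyadic decomposition
also gives, uniformly in $y$, $r$, and $\eps$,
\begin{equation}
\sum_{r\le r_\gamma\le2r}\bigg(1+\frac{|y_\gamma-y|}{r_\gamma}\bigg)^{-3/2}\le C,
\qquad\sum_{r_\gamma\le\eps}r_\gamma^{3/2}\le C\eps^{1/2}.
\label{eq-pack}
\end{equation}

\noindent{\bf Stopping times.}
For $0<\eps<1$, we define a family of words $\calS_\eps$ as follows. Start with
the identity, and replace a word by all its children as long as it has
$r_\gamma>\eps$. For one sheet we add a last step: each resulting word with
$y_\gamma>\frac23$ is replaced by its children, which have positions less than
$\frac35$. Only finitely many replacements are made in total, and a given word
gets replaced once $\eps$ is small enough. By \eqref{eq-chain},
\begin{equation}
\tfrac49\,\eps\,y_\gamma^2<r_\gamma\le\eps,\qquad\gamma\in\calS_\eps.
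\label{eq-stop}
\end{equation}
Outside the parabolic case, the words of $\calS_\eps$ have $|y_\gamma|$ bounded
away from $1$. The bound is $\frac23$ for one sheet and $1/(P-1)$ for two. In the
parabolic case, $\gamma\in\calS_\eps$ means that $\gamma\ne\id$ and
$r_\gamma\le\eps<r_\gamma/y_\gamma^2$.

Put $N_\gamma(\varphi):=(-1)^{(n+1)|\gamma|}W(\varphi_\gamma)$. If
\eqref{eq-per} holds, Lemma \ref{lem-eq} shows that
\begin{equation}
N_\gamma(\varphi)=\sum_{j\in\calJ}N_{\gamma_j\gamma}(\varphi),
\qquad\text{and hence}\qquad
W(\varphi)=\sum_{\gamma\in\calS_\eps}N_\gamma(\varphi).
\label{eq-add}
\end{equation}

\noindent{\bf The main estimate.}
In the rest of this section, \eqref{eq-per} is not assumed. For
$\gamma\ne\id$, let $E_F(\gamma)$ be the supremum of $|W_F(\psi)|$ over all
smooth $\psi$ supported in $\gamma K$ with
\[
|\psi^{(i)}|\le r_\gamma^{\kappa-1-i},\qquad0\le i\le n.
\]
When $\kappa\le1$, we require in addition that $\int\psi=0$. This quantity is a
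seminorm in $F$. By Lemma \ref{lem-geo}$(a)$, the maps
$(\gamma-y_\gamma)/r_\gamma$ lie in a compact family of diffeomorphisms near
$K$. So if $\supp\varphi\subset K$, then
\begin{equation}
|N_\gamma(\varphi)|\le C\|\varphi\|_{C^n}E_F(\gamma),
\label{eq-NE}
\end{equation}
provided that $\kappa>1$ or $\int\varphi_\gamma=0$.

\begin{lem}
\label{lem-kernel}
For $\gamma\ne\id$, we have
\[
E_F(\gamma)\le C\int_{|a(\tau)|\le\max_K|\gamma|}\varrho^{-\delta}
\bigg(1+\frac{|y_\gamma-a(\tau)|}{r_\gamma}\bigg)^{-3/2}|F(\tau)|\diff\tau.
\]
\end{lem}

\begin{proof}
We may assume that $\gamma K\subset\,]0,1[$, and we write $r=r_\gamma$,
$y=y_\gamma$. Let $\psi$ be as above. The integral $\int B_\tau\psi^{(n)}$
vanishes unless $0<a<\max_K\gamma$. In view of \eqref{eq-nu} and
\eqref{eq-exp}, it suffices to bound it by
\[
C\varrho^{\kappa-1}(1+|y-a|/r)^{-3/2}.
\]
For $a<k<1$ we have $B_\tau(k)=(k-a)^{\kappa-1}(1/a-k)^{\kappa-1}$, where
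$\varrho\le1/a-k\le2\varrho$ and $k-a\le2\varrho$. Hence
\[
|B_\tau^{(i)}(k)|\le C_i\,\varrho^{\kappa-1}(k-a)^{\kappa-1-i},\qquad a<k<1.
\]
If $\dist(a,\gamma K)\le r$, we use this with $i=0$. The integral is then at most
$C\varrho^{\kappa-1}r^\kappa r^{\kappa-1-n}=C\varrho^{\kappa-1}$.

Otherwise, $a$ lies to the left of $\gamma K$, and $k-a\asymp y-a$ on
$\gamma K$. We integrate by parts $n$ times and get the bound
$C\varrho^{\kappa-1}(r/(y-a))^\kappa$. If $\kappa>1$, then $\kappa\ge\frac32$
and we are done. If $\kappa\le1$, we have $\int\psi=0$, so we may replace
$B_\tau^{(n)}$ by $B_\tau^{(n)}-B_\tau^{(n)}(y)$. This raises the exponent to
$\kappa+1\ge\frac32$.
\end{proof}

\begin{prop}
\label{prop-main}
For every $F\in L^1$, we have
\[
\liminf_{\eps\to0}\sum_{\gamma\in\calS_\eps}E_F(\gamma)=0.
\]
\end{prop}

\begin{proof}
We average over the stopping time. For $0<\eta<\frac12$, consider the seminorm
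\[
\mathcal N_\eta(F):=\int_\eta^{2\eta}\sum_{\gamma\in\calS_\eps}E_F(\gamma)\,
\frac{\diff\eps}{\eps}=\sum_\gamma\omega_\gamma E_F(\gamma).
\]
Here, $\omega_\gamma\le1$ is the logarithmic measure of the set of
$\eps\in[\eta,2\eta]$ for which $\gamma\in\calS_\eps$. We claim that
\begin{equation}
\omega_\gamma\le C(1-|y_\gamma|)^\delta.
\label{eq-omega}
\end{equation}
Outside the parabolic case this is clear, as $|y_\gamma|$ is bounded away from
$1$ when $\omega_\gamma>0$. In the parabolic case,
\[
\omega_\gamma\le\min\{1,\log y_\gamma^{-2}\}\le C(1-|y_\gamma|),
\]
and \eqref{eq-omega} follows because $\delta\le1$. This is where $d\le3$ is
used.

Fix $\tau$, and consider the words with $\omega_\gamma>0$ and
$|a|\le\max_K|\gamma|$. By Lemma \ref{lem-geo}$(b)$, they satisfy
$|a|\le C|y_\gamma|$ and $1-|y_\gamma|\le C(1-|a|)$. Together with
\eqref{eq-rho}, \eqref{eq-omega}, and \eqref{eq-stop}, this gives
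\[
\omega_\gamma\varrho^{-\delta}\le C|a|^\delta,\qquad
c\eta a^2\le r_\gamma\le2\eta.
\]
So their sizes occupy at most $C\log(2/|a|)$ dyadic ranges. Lemma
\ref{lem-kernel} and \eqref{eq-pack} now yield
\[
\mathcal N_\eta(F)\le C\int|a|^\delta\log\frac2{|a|}\,|F(\tau)|\diff\tau
\le C\|F\|_{L^1},
\]
uniformly in $\eta$.

If $F$ is smooth with compact support in $|\tau|>1$, then
$\nu_F\in C_c^\infty(\R)$, by \eqref{eq-abel}. In that case,
$E_F(\gamma)\le C_Fr_\gamma^\kappa$ for $\kappa>1$, and
$E_F(\gamma)\le C_Fr_\gamma^{\kappa+1}$ for $\kappa\le1$. Both exponents are at
least $\frac32$, so $\mathcal N_\eta(F)=\Ordo(\eta^{1/2})$ by \eqref{eq-pack}.
Such $F$ are dense in $L^1$. Hence $\mathcal N_\eta(F)\to0$ as $\eta\to0$, for
every $F\in L^1$.
\end{proof}

\section{Proofs of uniqueness}
\label{sec-uniq}

Throughout this section, $\nu=\nu_F$ satisfies \eqref{eq-per}. Our goal is the
following.

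\begin{prop}
\label{prop-van}
We have $\nu^{(n)}=0$ on $I$, in the sense of distributions.
\end{prop}

For $\kappa>1$, this is immediate from \eqref{eq-add}, \eqref{eq-NE}, and
Proposition \ref{prop-main}. It remains to treat $\kappa\le1$, that is,
$\ell=0$ and $d=2,3$.
\medskip

\noindent{\bf Analyticity of the radial part for $d=2,3$.}
Let $w:=\nu^{(n)}$ on $I$. Thus $w=\nu$ for $d=2$, where $\kappa=\frac12$ and
$n=0$, while $w=\nu'$ for $d=3$, where $\kappa=n=1$. In both cases $w$ is a
function, and
\begin{equation}
\int_I|w(x)|\,\frac{(1-|x|)^n}{|x|}\diff x<+\infty.
\label{eq-wint}
\end{equation}
For $d=2$, this follows from $\nu\in L^1(\R)$ and \eqref{eq-sym}. For $d=3$ and
$|k|<1$, $\nu(k)$ is the integral of $F/\varrho$ over the set where $a(\tau)$
lies between $0$ and $k$. So $\nu$ is locally absolutely continuous on $I$, with
$|w(a)|\,|\diff a|=|F|\varrho^{-1}|\diff\tau|$, and we apply \eqref{eq-rho}.

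Put
\[
\tilde w:=\sum_{j\in\calJ}|\gamma_j'|^\kappa\,|w\circ\gamma_j|,\qquad
\Delta(x):=\dist(x,\partial I).
\]
Then
\begin{equation}
\int_I\tilde w\,\Delta^\kappa\,\diff x<+\infty.
\label{eq-wtilde}
\end{equation}
Indeed, for $d=2$ we have $\tilde w(x)=\sum_j|\nu(x+jP)|$. For $d=3$ we use
\eqref{eq-wint} and the inequality
\[
\Delta(x)\le\min\{1,|x+jP|-1\}\le2(1-|\gamma_j(x)|).
\]
Since $W(\varphi_\gamma)=(-1)^n\int\varphi\,|\gamma'|^\kappa\,w\circ\gamma$,
equation \eqref{eq-W} now reads
\begin{equation}
w=(-1)^{n+1}\sum_{j\in\calJ}|\gamma_j'|^\kappa\,w\circ\gamma_j
\qquad\text{almost everywhere on }I.
\label{eq-w}
\end{equation}

\begin{lem}
\label{lem-anal}
The function $w$ extends holomorphically from $I$ to $\D$, and $w(0)=0$. Outside
the parabolic case, it extends smoothly to $\bar I$.
\end{lem}

\begin{proof}
Fix $\theta\in C_c^\infty(I)$ with $\theta\ge0$ and $\int\theta=1$, and put
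\[
q_\gamma(z):=\frac{(1-b_\gamma z)^{-2\kappa}}
{\int\theta(x)(1-b_\gamma x)^{-2\kappa}\diff x},\qquad z\in\D.
\]
By Lemma \ref{lem-geo}$(a)$, on each compact subset of $\D$ we have
$|q_\gamma|\le C$ and $|q_{\gamma_j\gamma}-q_\gamma|\le Cr_\gamma$.

Let $\varphi\in C_c^\infty(I)$, and choose $K$ to contain the supports of
$\varphi$ and $\theta$. The numbers $c_\gamma:=\int\varphi\,q_\gamma$ are bounded,
and $(\varphi-c_\gamma\theta)_\gamma$ has integral $0$. By \eqref{eq-add},
\eqref{eq-NE}, and Proposition \ref{prop-main},
\begin{equation}
W(\varphi)=\lim\int_I\varphi\sum_{\gamma\in\calS_\eps}N_\gamma(\theta)\,q_\gamma\,
\diff x
\label{eq-lim}
\end{equation}
along some sequence $\eps\to0$. By the first identity in \eqref{eq-add},
\begin{equation}
\sum_{\gamma\in\calS_\eps}N_\gamma(\theta)q_\gamma=W(\theta)+
\sum_\gamma\sum_{j\in\calJ}N_{\gamma_j\gamma}(\theta)
(q_{\gamma_j\gamma}-q_\gamma),
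\label{eq-tele}
\end{equation}
where $\gamma$ on the right runs through the words that were replaced in the
construction of $\calS_\eps$. Now
\[
\sum_j|N_{\gamma_j\gamma}(\theta)|\le
\int\theta\,|\gamma'|^\kappa\,\tilde w\circ\gamma\,\diff x
\le Cr_\gamma^{\kappa-1}\int_{\gamma K}\tilde w\,\diff x.
\]
By Lemma \ref{lem-geo}$(b)$ and $(c)$, the sum of $r_\gamma^\kappa$ over the words
with $x\in\gamma K$ is at most $C\Delta(x)^\kappa$. In view of
\eqref{eq-wtilde}, the series in \eqref{eq-tele}, extended over all words,
converges absolutely and uniformly on compact subsets of $\D$. The resulting
holomorphic function does not depend on $\varphi$, and by \eqref{eq-lim} it
equals $(-1)^nw$ on $I$.

That $w(0)=0$ follows from \eqref{eq-wint}. Consequently, the series
\eqref{eq-w} may be differentiated termwise, and \eqref{eq-w} holds everywhere on
$I$. Outside the parabolic case, the maps $\gamma_j$ send a neighborhood of each
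nonzero endpoint of $I$ into a fixed compact subset of $\D$. Then \eqref{eq-w}
supplies the smooth extension.
\end{proof}

We shall use the positive operator
$\Lop f:=\sum_{j\in\calJ}|\gamma_j'|\,f\circ\gamma_j$. It satisfies
$\int_I\Lop f\le\int_If$ for $f\ge0$.

\begin{proof}[Proof of Proposition \ref{prop-van} for $d=3$, $\ell=0$]
Here $w=\Lop w$, so that $|w|\le\Lop|w|$. As in the one-branch argument of
\cite{H}, we show that equality must hold. Outside the parabolic case,
$w\in L^1(I)$, and we just integrate.

In the parabolic case, define $T$ almost everywhere on $I$ by
$T(\gamma_j(x)):=x$, and let $\chi_N(x):=\min\{1,N(1-|x|)\}$. For
$|x|>\frac12$ we have $1-|T(x)|=(1-|x|)/|x|$. It follows that
$|\chi_N\circ T-\chi_N|\le2(1-|x|)$ almost everywhere on $I$. By
\eqref{eq-wint} and dominated convergence,
\[
\int_I(\Lop|w|-|w|)\,\chi_N\,\diff x=\int_I|w|\,(\chi_N\circ T-\chi_N)\,\diff x
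\longrightarrow0,\qquad N\to+\infty.
\]
As $\chi_N$ increases to $1$, we again get $\Lop|w|=|w|$.

By continuity, this identity holds at $x=0$, where the right-hand side vanishes.
So $w(1/(jP))=0$ for all $j\in\calJ$, and $w=0$ by analyticity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-van} for $d=2$, $\ell=0$]
The equation \eqref{eq-w} reads
\begin{equation}
\nu(x)=-\sum_{j\in\calJ}|\gamma_j(x)|\,\nu(\gamma_j(x)),\qquad x\in I,
\label{eq-d2}
\end{equation}
and $\nu(0)=0$. We treat the real and imaginary parts separately, so we may
assume that $\nu$ is real. Since $\gamma_j'=-\gamma_j^2$, differentiation gives
\begin{equation}
|\nu'|\le\Lop\big[\,|\nu(y)|+|y|\,|\nu'(y)|\,\big].
\label{eq-d2'}
\end{equation}

{\em One sheet.} We integrate \eqref{eq-d2'} and use
$|\nu(y)|\le\int_0^y|\nu'|$, to get
\[
\int_0^1|\nu'|\,\diff y\le\int_0^1(|\nu|+y|\nu'|)\diff y
\le\int_0^1\big((1-y)|\nu'|+y|\nu'|\big)\diff y=\int_0^1|\nu'|\,\diff y.
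\]
So $|\nu(y)|=\int_0^y|\nu'|$ for all $y\in I$, and $\nu$ does not change sign. By
\eqref{eq-d2}, $\nu=0$.

{\em Two sheets.} We first check that
\begin{equation}
(1-|x|)^2\,\nu'(x)\to0\qquad\text{as }|x|\to1.
\label{eq-bdry}
\end{equation}
Only the parabolic case needs an argument. The even and odd parts of $\nu$ both
satisfy \eqref{eq-d2}, so we may assume that $\nu$ is even or odd, and let
$x\to1$. Let $R(x)$ be the right-hand side of \eqref{eq-d2} with the term $j=-1$
removed. It is smooth on $[0,1]$. If $\nu$ is odd, then $R(1)=0$, since the terms
$j$ and $-1-j$ cancel at $x=1$. For $s\ge1$, put
\[
\Phi(s):=s^{-1}\nu(1-1/s),\qquad S(s):=s^{-1}R(1-1/s).
\]
Then \eqref{eq-d2} becomes $\Phi(s)=\pm\Phi(s+1)+S(s)$, with the plus sign for
odd $\nu$. Hence
\[
\Phi(s)-\Phi(s+2)=V(s):=S(s)\pm S(s+1).
\]
For either parity, $V=\Ordo(s^{-2})$ and $V'=\Ordo(s^{-3})$. The function
$\Phi(s)-\sum_{i\ge0}V(s+2i)$ is $2$-periodic. It is integrable against
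$\diff s/s$ at infinity, because $\nu\in L^1(I)$, and therefore it vanishes. We
conclude that $\Phi=\Ordo(s^{-1})$ and $\Phi'=\Ordo(s^{-2})$. So
$\nu'(1-1/s)=s^2(s\Phi)'=\Ordo(s)$, which proves \eqref{eq-bdry}.

We now compare $\nu$ with $\nu_*(x):=x/(1-x^2)$, whose derivative is
$\nu_*'(x)=(1+x^2)/(1-x^2)^2$. With $k_j:=|x+jP|\ge|x+2j|$, we have
\[
\Lop\big[|\nu_*|+|y|\nu_*'\big](x)=\sum_{j\ne0}\frac{2k_j}{(k_j^2-1)^2}
\le\frac1{2(1+x)^2}+\frac1{2(1-x)^2}=\nu_*'(x).
\]
Indeed, the summand $\frac12[(k_j-1)^{-2}-(k_j+1)^{-2}]$ decreases with $k_j$,
and the sum telescopes for $P=2$.

By \eqref{eq-bdry}, the ratio $|\nu'|/\nu_*'$ tends to $0$ at $\pm1$, so it
attains its maximum $M$ at some $x_1\in I$. Then $|\nu|\le M|\nu_*|$ on $I$, and
\eqref{eq-d2'} gives
\[
M\nu_*'(x_1)\le\Lop\big[|\nu|+|y||\nu'|\big](x_1)
\le M\,\Lop\big[|\nu_*|+|y|\nu_*'\big](x_1)\le M\nu_*'(x_1).
\]
There is equality in each term. In particular, $|\nu(y_1)|=M\nu_*(y_1)$ at
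$y_1:=\gamma_1(x_1)>0$, which forces $|\nu'|=M\nu_*'$ on $]0,y_1[$. By
analyticity, $(\nu')^2=(M\nu_*')^2$ on all of $I$. By \eqref{eq-bdry}, $M=0$, and
so $\nu=0$ on $I$.
\end{proof}

\noindent{\bf Conclusion of the argument.}

\begin{proof}[Proof of uniqueness in Theorems \ref{thm-two} and \ref{thm-one}]
Suppose $\widehat\mu=0$ on $\Sigma_\alpha$, and let $\nu=\nu_{F_H}$ for a
spherical harmonic $H$ of degree $\ell$. By Lemma \ref{lem-cone} and Proposition
\ref{prop-van}, $\nu$ is a polynomial of degree less than $n$ on $I$ (the zero
polynomial if $n=0$). By \eqref{eq-sym}, it is also a polynomial on each of the
half-lines $k>1$ and $k<-1$. Since $\nu^{(\ell)}$ is integrable, it vanishes on
these half-lines. For one sheet, it vanishes for all $k<0$. By \eqref{eq-per},
$\nu^{(\ell)}$ then vanishes on $I$ as well.

Thus $\nu$ is a polynomial of degree less than $\ell$ on the whole line. But
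$\nu(k)=k^{n-1}\nu(1/k)$ for $k>0$, and the right-hand side only contains powers
of degree at least $n-\ell\ge\ell$. Hence $\nu=0$, and $F_H=0$ by Lemma
\ref{lem-nu}. As $H$ was arbitrary, $\mu=0$.
\end{proof}

\section{Solutions that vanish on the spheres}

\noindent{\bf Radial solutions with given data on the cone.}
In this section we take $\ell=0$, so that $\kappa=\delta$ and $n=d-2$. Let $N$ be
the least integer $\ge\kappa$. If a function $\nu$ has the symmetry
\eqref{eq-sym}, then
\[
h(s):=(2|k|)^{1-\kappa}\nu(k),\qquad s=\tfrac12(k+1/k),
\]
is a well-defined function on $|s|>1$. For $s>1$, we put $g:=h^{(N)}$ if $d$ is
odd, and $g:=\Aop_{1/2}h^{(N)}$ if $d$ is even. For $s<-1$, we do the same after
reflection.

\begin{lem}
\label{lem-real}
Suppose $h$ is of class $C^N$ on $|s|>1$, with $h^{(i)}(s)=\Ordo(|s|^{-A-i})$ at
infinity for $0\le i\le N$ and some $A>\kappa$. Suppose also that
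$(s^2-1)^{n/2}g(s)$ is integrable near $s=\pm1$. Then there is a
$\mu\in\AC(\Gamma)$ with
\[
\widehat\mu(t,x)=\int_\R\e^{\imag tk}\nu(k)\diff k,\qquad(t,x)\in\Y.
\]
If $\nu=0$ on the negative axis, then $\mu\in\AC(\Gamma^+)$.
\end{lem}

\begin{proof}
For $s>1$, $\Aop_\kappa g$ is a nonzero multiple of $\Aop_Nh^{(N)}$, and hence of
$h$. Also, $g=\Ordo(|s|^{-A-\kappa})$ at infinity, so $\varrho^ng\in L^1$. By
\eqref{eq-abel}, $\nu=\nu_F$, where $F$ is a constant multiple of $\varrho^ng$.
Let $\mu$ be a suitable multiple of the rotation invariant measure whose image
under $(\tau,\xi)\mapsto\tau$ is $F\diff\tau$, and apply Lemma \ref{lem-cone}
with $H=1$.
\end{proof}

\noindent{\bf The critical spacing for $d\ge4$.}

\begin{proof}[Proof of infinite defect in Theorem \ref{thm-two} for $P=2$,
$d\ge4$]
Let $Q$ be a smooth, even, $1$-periodic function which vanishes near
$\frac12\Z$. Put
\[
G(x):=|x|^{n-1}Q(1/x),\qquad\nu(k):=G(k-1)-G(k+1).
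\]
The function $G$ is bounded and has compact support. The Fourier transform of
$\nu$ is $2\imag\widehat G(t)\sin t$, which vanishes on $\pi\Z$. The symmetry
\eqref{eq-sym} follows from the properties of $Q$ and the identities
\[
\frac k{1-k}=-1-\frac1{k-1},\qquad\frac k{1+k}=1-\frac1{k+1}.
\]
We check the hypotheses of Lemma \ref{lem-real}. As $\nu$ is odd, it is enough to
consider $s=1+v$ with $v>0$. There $h$ is smooth, and it vanishes for large $v$.
Near $k=1$ we have $\nu(k)=G(k-1)$ and $v\asymp(k-1)^2$. Each derivative with
respect to $s$ costs at most a factor $v^{-3/2}$, so
\[
|h^{(i)}(1+v)|\le C_i\,v^{\kappa-1-3i/2},\qquad v>0.
\]
We claim that $|g(1+v)|\le Cv^{-1-\kappa/2}$. For odd $d$, this is the case
$i=\kappa$. For even $d$, the function $f:=h^{(N-1)}$ has
$|f(1+v)|\le Cv^{-\kappa/2-1/4}$ and $|f'(1+v)|\le Cv^{-\kappa/2-7/4}$. We split
\[
g(1+v)=\int_0^{+\infty}r^{-1/2}f'(1+v+r)\diff r
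\]
at $r=v^{3/2}$ and integrate by parts in the second piece. Both pieces obey the
claimed bound.

It follows that $(s^2-1)^{n/2}g(s)=\Ordo(v^{(\kappa-3)/2})$ as $v\to0$. This is
integrable since $\kappa>1$ for $d\ge4$. Lemma \ref{lem-real} supplies
$\mu\in\AC(\Gamma)$ with $\widehat\mu=0$ on $\Sigma_\pi$. Linearly independent
functions $Q$ give linearly independent $\nu$, and hence linearly independent
measures.
\end{proof}

\noindent{\bf Supercritical spacing.}
Here we use a contraction modulo compact operators, in the spirit of \cite{CHM}
and of the constructions in \cite{KNS} and \cite{RR}.

\begin{proof}[Proof of infinite defect for $P<2$ (two sheets) and $P<1$
(one sheet)]
Choose $0<a_1<a_2<1$ and a smooth function $\theta$ with $0\le\theta\le1$ and
$\sum_{j\in\Z}\theta(x+jP)=1$. We can take $\theta$ supported in $]-a_1,a_1[$ for
two sheets, and in $]0,a_1[$ for one sheet. Write
$\Qop\psi:=\sum_{j\in\Z}\psi(\cdot+jP)$ and, as before,
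$\psi^\sharp(k):=|k|^{n-1}\psi(1/k)$. Then $\psi+\psi^\sharp$ always has the
symmetry \eqref{eq-sym}. Fix an integer $M>n+1$ so large that
\begin{equation}
\sup_{x\in\R}\sum_{j:\,|x+jP|\ge1/a_1}|x+jP|^{n-1-2M}\le\frac12.
\label{eq-half}
\end{equation}

Suppose $\psi\in C^M(\R)$ is supported in $[-a_2,a_2]$, and that its derivatives
of order $\le M$ vanish at $0$. For $i\le M$, $(\psi^\sharp)^{(i)}(k)$ is a linear
combination of the terms $|k|^{n-1-i-l}\psi^{(l)}(1/k)$, $0\le l\le i$, on each
half-line. The term with $l=i=M$ has coefficient $\pm1$. By Taylor's formula,
each of the other terms is at most $C\|\psi\|_{C^{M-1}}|k|^{n-M-i}$. In
particular, the function $h$ associated with $\nu=\psi+\psi^\sharp$ vanishes near
$\pm1$ and has $h^{(i)}=\Ordo(|s|^{\kappa-M-i})$. Since $M>2\kappa$, Lemma
\ref{lem-real} applies to it.

Let $\mathcal X\subset C^M(\R/P\Z)$ be the subspace of functions whose
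derivatives of order $\le M$ vanish at $0$. It has finite codimension. By the
above estimates and \eqref{eq-half},
\[
\|\Qop[(\theta f)^\sharp]\|_{C^M}\le\tfrac12\|f\|_{C^M}+C\|f\|_{C^{M-1}},
\qquad f\in\mathcal X.
\]
The embedding of $C^M(\R/P\Z)$ in $C^{M-1}(\R/P\Z)$ is compact. So each of the
operators
\[
\mathbf R_t:\mathcal X\to C^M(\R/P\Z),\qquad
\mathbf R_tf:=f+t\,\Qop[(\theta f)^\sharp],\qquad0\le t\le1,
\]
has closed range and finite-dimensional kernel. The index is constant along such
a path \cite[Section IV.5]{Kato}, and $\mathbf R_0$ is the inclusion. Hence the
range of $\mathbf R_1$ has finite codimension.

For all $\psi_0$ in a subspace of finite codimension in
$C_c^\infty(]a_1,a_2[)$, we can therefore solve
$\mathbf R_1f=\Qop[\psi_0+\psi_0^\sharp]$. Put $\psi:=\psi_0-\theta f$ and
$\nu:=\psi+\psi^\sharp$. As $\Qop[\theta f]=f$, we have $\Qop\nu=0$, so the
measure of Lemma \ref{lem-real} has $\widehat\mu=0$ on $\Sigma_\alpha$. For one
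sheet, $\nu$ vanishes on the negative axis, so $\mu\in\AC(\Gamma^+)$. Since
$\nu=\psi_0$ on $]a_1,a_2[$, the defect is infinite.
\end{proof}

The proofs of Theorems \ref{thm-two} and \ref{thm-one} are now complete.

\section{Countable subsets of the light cone}

\noindent{\bf Restriction algebras.}
Let $\Lambda\subset\Y$ be closed. We write $\mathrm B(\Lambda)$ for the Banach
algebra of restrictions to $\Lambda$ of the Fourier transforms of all finite
measures on $\R^{1+d}$, with the quotient norm. Let $\mathrm A(\Lambda)$ be the
closure of $C_c^\infty(\R^{1+d})|_\Lambda$ in $\mathrm B(\Lambda)$. It is an
ideal. It contains $\widehat g|_\Lambda$ for $g\in L^1(\R^{1+d})$, and every
element of $\mathrm B(\Lambda)$ with bounded support. Multiplication by
$\e^{\imag\langle p,X\rangle}$ is an isometry of $\mathrm A(\Lambda)$ which
depends strongly continuously on $p$.

The sets $\{X\in\Y:|t|\le R\}$ are compact. By approximation with compactly
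supported functions, it follows that a function $f(t)$ in the Wiener algebra
$\mathrm A(\R)$ defines an element of $\mathrm A(\Lambda)$, of norm at most
$\|f\|_{\mathrm A(\R)}$.

We write $\Mop$ for the mean value of an almost periodic function on
$\R^{1+d}$. We shall need the theorem of Loomis \cite{Loo}: {\em a bounded
continuous function whose distributional Fourier transform has compact countable
support is almost periodic}.
\medskip

\noindent{\bf Mean values along the hyperboloid.}
For $0<\eps<1$, let $\sigma_\eps\in\AC(\Gamma^+)$ be the probability measure
proportional to $\tau^{-1}\e^{-\eps\tau}\diff\xi$.

\begin{lem}
\label{lem-mean}
$(a)$ For almost periodic $U$, we have $\int U\diff\sigma_\eps\to\Mop(U)$ as
$\eps\to0$.

\noindent$(b)$ Let $\lambda=(t_0,x_0)\in\R^{1+d}$, and let
$\chi\in C_c^\infty(\R^{1+d})$ equal $1$ on $\{X\in\Y:|t-t_0|\le2\}$. Then
$(1-\chi)\,\widehat\sigma_\eps(\cdot-\lambda)$ belongs to $\mathrm A(\Lambda)$,
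with norm $\Ordo(\eps^\delta)$ as $\eps\to0$.
\end{lem}

\begin{proof}
We start from the subordination formula
\[
\tau^{-1}\e^{-\eps\tau}=\pi^{-1/2}\int_0^{+\infty}
\e^{-v(1+|\xi|^2)-\eps^2/(4v)}v^{-1/2}\diff v.
\]
We take the Fourier transform in $\xi$, substitute $s=1/(4v)$, and continue
analytically in $\eps$. This gives the classical expression
\[
\widehat\sigma_\eps(t,x)=\frac{\Psi(|x|^2+(\eps-\imag t)^2)}{\Psi(\eps^2)},\qquad
\Psi(q):=\int_0^{+\infty}\e^{-qs-1/(4s)}s^{\delta-1}\diff s,
\]
where $\Psi$ is continued from $\re q>0$ to $\C\setminus\,]-\infty,0]$. We have
$\Psi(\eps^2)\ge c\eps^{-2\delta}$ and $\Psi(\bar q)=\overline{\Psi(q)}$.
Rotation of the contour shows that
\begin{equation}
\Psi(q)=\imag^\delta\int_0^{+\infty}\e^{-\imag qs+\imag/(4s)}s^{\delta-1}\diff s,
\qquad\im q<0.
\label{eq-rot}
\end{equation}
The integral converges absolutely because $\delta>0$, that is, because $d\ge2$.

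$(a)$ By \eqref{eq-rot}, $|\Psi(q)|\le C|\im q|^{-\delta}$. So
$\widehat\sigma_\eps(t,x)=\Ordo(\eps^\delta)$ for $t\ne0$, while
$\widehat\sigma_\eps(0,x)=\Ordo(\eps^{2\delta})$ for $x\ne0$. This proves $(a)$
for trigonometric polynomials, and hence for their uniform limits.

$(b)$ For $X\in\Y$, the quantity $L(X):=|x-x_0|^2-(t-t_0)^2$ is given by a real
{\em affine} function of $X$. The argument of $\Psi$ in
$\widehat\sigma_\eps(X-\lambda)$ is
\[
q=L(X)+\eps^2-2\imag\eps(t-t_0).
\]
Let $\beta$ be smooth on $\R$, equal to $0$ on $]-\infty,1]$ and to $1$ on
$[2,+\infty[$, and put $f_b(t):=\beta(t)\e^{-bt}$ for $b>0$. Then
\[
\|f_b\|_{\mathrm A(\R)}\le C\|f_b\|_{L^2}^{1/2}\|f_b'\|_{L^2}^{1/2}
\le Cb^{-1/4}\e^{-b/2}.
\]
By \eqref{eq-rot}, we have on $\Y$ that
\[
\beta(t-t_0)\Psi(q)=\imag^\delta\int_0^{+\infty}f_{2\eps s}(t-t_0)\,
\e^{-\imag sL(X)}\,\e^{-\imag s\eps^2+\imag/(4s)}s^{\delta-1}\diff s.
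\]
The integrand is a continuous function of $s$ with values in
$\mathrm A(\Lambda)$. As $\delta\ge\frac12$, the integral has norm at most
\[
C\int_0^{+\infty}(\eps s)^{-1/4}\e^{-\eps s}s^{\delta-1}\diff s=C\eps^{-\delta}.
\]
The function $\beta(t_0-t)\Psi(q)$ is handled in the same way, after complex
conjugation. On $\Y$, we have $1-\chi=(1-\chi)(\beta(t-t_0)+\beta(t_0-t))$. It
remains to divide by $\Psi(\eps^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-count}]
The measures $\mu\in\AC(\Gamma^+)$ with $\widehat\mu|_\Lambda\in\mathrm A(\Lambda)$
form a closed subspace $\mathcal E$. We show that the restriction map
$\mathcal E\to\mathrm A(\Lambda)$ is onto. By duality, it suffices to prove that
$\|S\|\le C$ for every $S\in\mathrm A(\Lambda)^*$ with
\begin{equation}
|S(\widehat\mu)|\le\|\mu\|,\qquad\mu\in\mathcal E.
\label{eq-S}
\end{equation}

For $\chi\in C_c^\infty(\R^{1+d})$, let
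$U_\chi(p):=S(\chi\,\e^{\imag\langle p,\cdot\rangle})$. This function is bounded
and continuous, and
\begin{equation}
S(\chi\widehat\mu)=\int U_\chi\diff\mu
\label{eq-U}
\end{equation}
for every finite measure $\mu$ on $\R^{1+d}$. Moreover, $U_\chi$ is the Fourier
transform of a distribution supported in the compact countable set
$\Lambda\cap\supp\chi$. By the theorem of Loomis, it is almost periodic.

Write $e_\lambda(p):=\e^{-\imag\langle p,\lambda\rangle}$ for
$\lambda\in\R^{1+d}$. The measure $e_\lambda\sigma_\eps$ has Fourier transform
$\widehat\sigma_\eps(\cdot-\lambda)$, so it belongs to $\mathcal E$, by Lemma
\ref{lem-mean}$(b)$. Let $\chi_1$ be any cut-off function as in that lemma. By
\eqref{eq-U} and both parts of the lemma,
\[
c(\lambda):=\lim_{\eps\to0}S(\widehat\sigma_\eps(\cdot-\lambda))
=\Mop(U_{\chi_1}e_\lambda).
\]
For a trigonometric polynomial $\Pi=\sum\pi_\lambda e_\lambda$, we apply
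\eqref{eq-S} to $\Pi\sigma_\eps$ and let $\eps\to0$. We obtain
\begin{equation}
\Big|\sum\pi_\lambda c(\lambda)\Big|\le\Mop(|\Pi|).
\label{eq-coef}
\end{equation}

Now let $\chi=\widehat g\in C_c^\infty$ be arbitrary. We may take $\chi_1=1$ on
$\supp\chi$, and then $U_\chi(p)=\int U_{\chi_1}(p+p')g(p')\diff p'$. Hence
$\Mop(U_\chi e_\lambda)=\chi(\lambda)c(\lambda)$. We apply \eqref{eq-coef} to
$\Pi*g=\sum\pi_\lambda\chi(\lambda)e_\lambda$, and find that
\[
|\Mop(U_\chi\Pi)|\le\Mop(|\Pi*g|)\le\|g\|_{L^1}\Mop(|\Pi|).
\]
The trigonometric polynomials are dense in $L^1$ of the Bohr compactification,
so $\sup|U_\chi|\le\|g\|_{L^1}$.

Finally, let $\phi\in C_c^\infty(\R^{1+d})$, and let $\mu$ be any finite measure
on $\R^{1+d}$ with $\widehat\mu=\phi$ on $\Lambda$. Take $\chi$ equal to $1$ on
$\supp\phi$. We can choose it as a dilate of a fixed function, so that
$\|g\|_{L^1}=C$. By \eqref{eq-U},
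$|S(\phi)|=|S(\chi\widehat\mu)|\le C\|\mu\|$. Thus $\|S\|\le C$, and the first
assertion of the theorem follows.

For the second assertion, adjoin to $\Lambda$ any finite number of new points of
$\Y$. They are isolated in the enlarged set. By the first assertion, we may
prescribe the values of $\widehat\mu$ at these points freely, while
$\widehat\mu=0$ on $\Lambda$. So the defect is infinite.
\end{proof}

\section{Open problems}

\noindent{\bf Irregular radii.}
The proofs of Theorems \ref{thm-two} and \ref{thm-one} use the equal spacing
through \eqref{eq-per}. For $d=1$, Radchenko and Ramos \cite{RR} replace equal
spacing by a bound on the gaps, under an $L^2$ condition on the density.

\begin{prob}
Let $d\ge2$, and let $(t_j)_{j\in\Z}$ be increasing and unbounded in both
directions, with $\sup_j(t_{j+1}-t_j)<\pi/m$. Do the sections of $\Y$ by the
hyperplanes $t=t_j$ form a uniqueness set for $\AC(\Gamma_m)$?
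\end{prob}

\noindent{\bf Between points and spheres.}
By Theorem \ref{thm-count}, a closed uniqueness set on the cone is uncountable.
By Theorem \ref{thm-two}, it may have dimension $d-1$.

\begin{prob}
For $d\ge2$, how small can the Hausdorff dimension of a closed uniqueness set
$\Lambda\subset\Y$ for $\AC(\Gamma_m)$ be?
\end{prob}

\end{document}
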